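\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ra}{\mathrm a}
\newcommand{\dc}{\tilde\delta_c}
\newcommand{\ZL}{Z^{\,\circ,+}_{L,\beta,\delta}}

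\title[A short proof of the surface transition]{A short proof of the surface
transition for a collapsed self-interacting walk along a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 82B41}
\keywords{Polymer collapse, surface transition, wetting, transfer operator,
Airy function}

\begin{document}

\begin{abstract}
We consider the single-bead interacting partially directed self-avoiding walk
above an attractive hard wall. Legrand and P\'etr\'elis established a surface
transition for this model by expanding its partition function inside the
collapsed phase. We give a short, self-contained proof of their theorem. One
explicit exponential tilt, used for every horizontal extension, reduces the
problem to a local limit theorem and to the top eigenpair of a three-term
recursion.

The same argument identifies the term of order $L^{1/6}$ throughout the desorbed
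regime, as they conjectured, and also on the critical curve.
\end{abstract}

\maketitle

\section*{Notation}
We write $\N_0=\{0,1,2,\dots\}$. The letters $c,C$ stand for positive constants
which depend only on the parameters $(\beta,\delta)$ and may change from line to
line. The same holds for the constants implicit in $O(\cdot)$ and in $x\asymp y$,
which means $cy\le x\le Cy$. The symbols $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $\ell^2$, and $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$.

\section{Introduction}

A partially directed self-avoiding walk of length $L$ folds into a globule when
its monomers attract each other strongly enough. Above an attractive hard wall, a
setting that goes back to Foster \cite{F90}, the globule may either stick to the
wall or detach from it. The free energy does not detect this \emph{surface
transition}, which first appears at order $\sqrt L$ in the logarithm of the
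partition function.

Legrand and P\'etr\'elis \cite{LP22} proved that the transition occurs for
configurations made of a single bead. Their main theorem distinguishes two regimes:
\begin{itemize}
\item in the \emph{adsorbed} regime, it gives the partition function up to
constant factors;
\item in the \emph{desorbed} regime, it gives upper and lower bounds and, for a
purely repulsive wall, an exact correction of order $L^{1/6}$ in the exponent.
\end{itemize}
Sharp asymptotics have since been obtained without a wall \cite{LP22b} and with
a vertical wall \cite{APP25}. For the horizontal wall we know of no proof other
than the original one.

Our purpose is to prove the whole theorem by a much shorter route. Apart from
elementary probability, we use only the spectral theorem, Fourier inversion, the
Arzel\`a--Ascoli theorem and a few textbook properties of the Airy function.

Section~\ref{sec:model} defines the model, states the result and compares our
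method with earlier work. Section~\ref{sec:proof} contains the proof, subject to
an eigenvalue estimate and a local limit theorem. Both are established in
Section~\ref{sec:tech}.

\section{Description of the model and main result}\label{sec:model}

\subsection{The model}
A single-bead configuration of length $L$ is a sequence of vertical stretches
$\ell=(\ell_1,\dots,\ell_{2N})\in\Z^{2N}$, with $N\ge1$ arbitrary, such that
\[
\sum_{i=1}^{2N}|\ell_i|=L-2N,\qquad \sum_{i=1}^{2N}\ell_i=0,\qquad
\sum_{i=1}^{k}\ell_i\ge0\ \text{ and }\ \ell_k\ell_{k+1}<0\quad(1\le k<2N).
\]
Such sequences exist exactly when $L$ is even and at least $4$, and \emph{we
assume this throughout}. Let $\cN(\ell)$ be the number of contacts with the wall,
that is, of indices $1\le k\le 2N$ with $\ell_1+\dots+\ell_k=0$. For $\beta>0$
and $\delta\ge0$, the partition function is the sum over all configurations
\[
\ZL:=\sum_\ell e^{H(\ell)},\qquad
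H(\ell):=\beta\sum_{i=1}^{2N-1}\min(|\ell_i|,|\ell_{i+1}|)+\delta\,\cN(\ell).
\]

\subsection{Asymptotics of the partition function}
Set
\[
r:=e^{-\beta/2},\qquad c_\beta:=\frac{1+r}{1-r},\qquad
p(k):=\frac{r^{|k|}}{c_\beta}\quad(k\in\Z),\qquad
\Gamma_\beta:=c_\beta e^{-\beta}.
\]
The function $\beta\mapsto\Gamma_\beta$ is decreasing, and $\beta_c$ is defined by
$\Gamma_{\beta_c}=1$. Let $\sigma_\beta^2$ be the variance of $p$, and let
$\cL(t):=\log\sum_kp(k)e^{tk}$ for $|t|<\beta/2$. The function $\cL$ is smooth and
even, satisfies $\cL''>0$, and tends to infinity at $\pm\beta/2$.

Under $\bP$, let $S$ and $I$ be independent random walks started at $0$ with step
law $p$. Write $B_N$ for the set of non-negative paths $(I_k)_{k=0}^N$ with
$I_0=I_N=0$, and $\cN(I):=\sum_{k=1}^N\ind_{\{I_k=0\}}$. The wetting free energy is
\[
h_\beta(\delta):=\lim_{N\to\infty}\frac1N\log\bE\big[e^{\delta\cN(I)};\,I\in B_N\big].
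\]
We shall recover in \eqref{eq:h} the known fact that $h_\beta$ vanishes up to
$\dc(\beta):=-\log(1-r)$ and then increases continuously to infinity. For
$\beta>\beta_c$, let $\delta_c^\circ(\beta)>\dc(\beta)$ be the solution of
$2\log\Gamma_\beta+h_\beta(\delta)=0$.

The constants of \cite{LP22} are defined as follows. Consider the strictly convex
function $\cL_\Lambda(h_0,h_1):=\int_0^1\cL(h_0x+h_1)\,dx$ on
$\{|h_1|<\beta/2,\ |h_0+h_1|<\beta/2\}$, and for $a>0$ put
\begin{equation}\label{eq:phi}
\varphi(a):=a\Big(2\log\Gamma_\beta+h_\beta(\delta)
+\inf_{h_0,h_1}\Big\{\cL_\Lambda(h_0,h_1)-\frac{h_0}{2a^2}\Big\}\Big).
\end{equation}
(In \cite{LP22} the infimum is written as the value at the point where
$\nabla\cL_\Lambda=(1/(2a^2),0)$, which is the same by convexity.) Let
$\Phi(\beta,\delta)$ be the maximum of $\varphi$ and $\tilde a$ its maximizer, and
let $(\tilde h_0,\tilde h_1)$ attain the infimum for $a=\tilde a$.
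Lemma~\ref{lem:const} shows that these exist and computes them. Let
$\ra_1\approx-2.338$ and $\ra_1'\approx-1.019$ be the largest zeros of the Airy
function $\Ai$ and of its derivative. With $\tilde a$ and $\tilde h_0$ evaluated
at $\delta=0$, set
\[
\Psi(\beta):=-|\ra_1|\Big(\frac{\tilde a\,\sigma_\beta^2\,\tilde h_0^2}{2}\Big)^{1/3},
\qquad
\alpha_\delta:=\begin{cases}|\ra_1|&\text{if }\delta<\dc(\beta),\\
|\ra_1'|&\text{if }\delta=\dc(\beta).\end{cases}
\]

\begin{theorem}\label{th:main}
Let $\beta>\beta_c$.
\begin{enumerate}[label=(\roman*)]
\item If $\dc(\beta)<\delta<\delta^\circ_c(\beta)$, then
$\ZL\asymp L^{-3/4}\,e^{\beta L+\Phi(\beta,\delta)\sqrt L}$.
\item If $0\le\delta\le\dc(\beta)$, then
$\ZL\le C\,L^{-3/4}\,e^{\beta L+\Phi(\beta,0)\sqrt L}$.
\item If $0\le\delta\le\dc(\beta)$, then as $L\to\infty$,
\[
\ZL=\exp\Big(\beta L+\Phi(\beta,0)\sqrt L
+\frac{\alpha_\delta}{|\ra_1|}\,\Psi(\beta)\,L^{1/6}\,(1+o(1))\Big).
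\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{LP22} consists of (i), (ii), the case $\delta=0$ of
(iii), and the lower bound
$\ZL\ge\exp(\beta L+\Phi(\beta,0)\sqrt L+(\Psi(\beta)-\varepsilon)L^{1/6})$ for
$0<\delta\le\dc(\beta)$, $\varepsilon>0$ and $L$ large. That bound follows from
(iii), since $\Psi(\beta)<0$ and $\alpha_\delta\le|\ra_1|$. Statement (iii) for
$0<\delta<\dc(\beta)$ is conjectured in \cite{LP22}.
\end{remark}

In the desorbed regime, the number of contacts is shown in \cite{LP22} to be
$O(L^{1/6})$ and is expected there to be of smaller order. This follows from (iii).

\begin{corollary}\label{cor}
If $\beta>\beta_c$ and $0\le\delta<\dc(\beta)$, then $\cN(\ell)/L^{1/6}\to0$ in
probability under the polymer measure $e^{H(\ell)}/\ZL$.
\end{corollary}

\subsubsection*{Discussion}
As in \cite{LP22}, which adapts an idea of Nguyen and P\'etr\'elis \cite{NP13}, we
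encode a configuration by its two envelopes. These are ordered random walks
enclosing a prescribed area. The original proof then integrates out the upper
envelope, using large deviation estimates that are uniform in the area together
with an FKG inequality. It treats the lower envelope by renewal theory in the
adsorbed regime, and by coarse graining and Brownian meanders when $\delta=0$. A
separate argument localizes the horizontal extension. Three observations replace
this machinery.
\begin{enumerate}
\item If we tilt by the area \emph{between} the envelopes, the weight factorizes
exactly. The tilt is $2\eta/n$, where $n=N+1$ and $\eta$ is one explicit number,
the same for all $N$ and $L$. Optimizing over the horizontal extension then
amounts to completing a square.
\item The lower envelope enters only through the top eigenvalue of its transfer
operator and one entry of the eigenvector. Since $p$ is a Green function of the
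discrete Laplacian, this eigenvector solves a three-term recursion, and the
contact reward changes only the boundary condition.
\item The ordering of the envelopes is obtained by lifting the upper one and
applying a union bound. The cost of the lift is a power of the same entry of the
eigenvector, so one argument covers all regimes.
\end{enumerate}

Several ingredients are borrowed. The inhomogeneous tilt of a walk with large area
and the associated local limit theorem come from Dobrushin and Hryniv \cite{DH96}.
They were applied to collapsed polymers in \cite{CNP16} and, in the symmetric form
used here, in \cite{LP22b}. Our union bound is in the spirit of the positivity
estimates for tilted bridges in \cite{LP22,LP22b}. An equation analogous to
\eqref{eq:eta} appears in \cite{LP22b,APP25}, and \cite{APP25} computes the
optimal tilt explicitly for the model without a wall. The transfer operator and
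its rescaled ground state are the tools of Ioffe, Shlosman and Velenik
\cite{ISV15}, who treat general area-tilted walks without contact reward. Finally,
the reduction of the solid-on-solid model in a field to a second-order equation,
and its Airy scaling, are classical in the physics literature; see
\cite{AS86,OP93}. We use no result from these papers without proving it.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix $\beta>\beta_c$ and $0\le\delta<\delta_c^\circ(\beta)$. The proof has five
steps. We first pass to the envelopes and study the lower one on its own. We then
introduce the tilt, estimate the probability that the tilted envelopes fit
together, and sum over the horizontal extension.

\subsection{Step 1: random-walk representation}
Given a configuration $\ell$ with $2N$ stretches, put $n:=N+1$ and
$\ell_0=\ell_{2N+1}=0$. Its envelopes are defined by $S_0=I_0=0$ and
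\[
S_k:=\ell_1+\dots+\ell_{2k-1}\quad(1\le k\le n),\qquad
I_k:=\ell_1+\dots+\ell_{2k}\quad(1\le k\le N).
\]
Write $A(S):=\sum_{k=1}^nS_k$ and $A(I):=\sum_{k=1}^NI_k$. Write $S\succ I$ if
$S_k>\max(I_{k-1},I_k)$ for all $1\le k\le N$. The odd stretches
$\ell_{2k-1}=S_k-I_{k-1}$ are positive and the even ones $\ell_{2k}=I_k-S_k$ are
negative. Hence $\ell\mapsto(S,I)$ is a bijection onto the pairs of paths from $0$
such that
\begin{equation}\label{eq:constraints}
I\in B_N,\qquad S_n=0,\qquad S\succ I,\qquad A(S)-A(I)=M:=L/2-N,
\end{equation}
and $\cN(\ell)=\cN(I)$. For $0\le i\le 2N$ we have
$2\min(|\ell_i|,|\ell_{i+1}|)=|\ell_i|+|\ell_{i+1}|-|\ell_i+\ell_{i+1}|$, and the
$2N+1$ numbers $\ell_i+\ell_{i+1}$ are the increments of $S$ and $I$. Therefore
\begin{equation}\label{eq:rep}
\ZL=c_\beta\,e^{\beta L}\sum_{N=1}^{L/2}\Gamma_\beta^{2N}D_{N,L},\qquad
D_{N,L}:=\bE\big[e^{\delta\cN(I)};\ \eqref{eq:constraints}\text{ holds}\big].
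\end{equation}

\subsection{Step 2: the transfer operator of the lower envelope}
With $s:=r/(1-r)^2$, a direct computation gives
\begin{equation}\label{eq:green}
p-s\,\Delta p=\ind_{\{0\}},\qquad\text{hence}\qquad
\hat p(\omega)=\frac1{1+2s(1-\cos\omega)}\in(0,1]
\quad\text{and}\quad s=\frac{\sigma_\beta^2}2 .
\end{equation}
For $\theta\ge0$ and $x,y\in\N_0$, set
\[
w(x):=e^{\delta\ind_{\{x=0\}}-\theta x},\qquad
T_\theta(x,y):=\sqrt{w(x)}\,p(x-y)\sqrt{w(y)},
\]
so that
\[
W_N(\theta):=\bE\big[e^{\delta\cN(I)-\theta A(I)};\,I\in B_N\big]=T_\theta^N(0,0).
\]
For $\theta>0$, the operator $T_\theta$ on $\ell^2(\N_0)$ is symmetric and
Hilbert--Schmidt, and it is positive semi-definite by \eqref{eq:green}. Its norm
$\lambda_\theta$ is therefore an eigenvalue. Since the kernel is positive, there is
an associated unit eigenvector $v_\theta$ with positive entries. The spectral
theorem gives
\begin{equation}\label{eq:spec}
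v_\theta(0)^2\lambda_\theta^N\le W_N(\theta)\le\lambda_\theta^N
\qquad\text{and}\qquad T_\theta^k(x,y)\le\lambda_\theta^k .
\end{equation}

Exponential functions give a second bound. Let $0\le\tau<\beta/2$ and $x\ge0$.
Summing over $y\in\Z$ and subtracting the geometric series of the terms $y\le0$,
we find
\[
e^\delta p(x)+\sum_{y\ge1}p(x-y)e^{-\tau y}
=e^{\cL(\tau)-\tau x}+p(x)\Big(e^\delta-\frac1{1-re^\tau}\Big).
\]
Put $\tau_\delta:=\max\{0,\ \beta/2+\log(1-e^{-\delta})\}$, which is positive
exactly when $\delta>\dc(\beta)$. For $\tau\in[\tau_\delta,\beta/2)$ the last
bracket is non-positive. The function
$f_\tau(x):=e^{\frac\delta2\ind_{\{x=0\}}-\tau x}$ thus satisfies, pointwise,
\begin{equation}\label{eq:super}
T_0f_\tau\le e^{\cL(\tau)}f_\tau,\qquad\text{with equality if }\tau=\tau_\delta>0.
\end{equation}
Since $T_\theta\le T_0$ entrywise, iterating \eqref{eq:super} yields
\begin{equation}\label{eq:tail}
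T_\theta^k(x,0)\le\frac{T_0^kf_\tau(x)}{f_\tau(0)}\le e^{k\cL(\tau)-\tau x}
\qquad\text{for }\theta\ge0,\ \tau\in[\tau_\delta,\beta/2).
\end{equation}
In particular $W_N(\theta)\le W_N(0)\le e^{N\cL(\tau_\delta)}$, and so
$\log\lambda_\theta\le\cL(\tau_\delta)$ by \eqref{eq:spec}. The next proposition is
proved in Section~\ref{sec:eigen}.

\begin{proposition}\label{prop:eigen}
The following hold as $\theta\downarrow0$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta>\dc(\beta)$, then $\log\lambda_\theta=\cL(\tau_\delta)+O(\theta)$
and $v_\theta(0)\ge c$.
\item If $\delta\le\dc(\beta)$, then
$\log\lambda_\theta=-(\alpha_\delta+o(1))\,s^{1/3}\theta^{2/3}$ and
$v_\theta(0)\ge c\,\theta$.
\end{enumerate}
\end{proposition}

This step is valid for every $\delta\ge0$. Letting $N\to\infty$ and then
$\theta\downarrow0$ in
$v_\theta(0)^2\lambda_\theta^N\le W_N(0)\le e^{N\cL(\tau_\delta)}$, we obtain
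\begin{equation}\label{eq:h}
h:=h_\beta(\delta)=\cL(\tau_\delta).
\end{equation}

\subsection{Step 3: one tilt for all horizontal extensions}
Since $\delta<\delta_c^\circ(\beta)$, there is a unique $\eta\in(0,\beta/2)$ such that
\begin{equation}\label{eq:eta}
\cL(\eta)=-2\log\Gamma_\beta-h .
\end{equation}
Set
\begin{equation}\label{eq:b}
b:=\cL(\eta)-\frac1{2\eta}\int_{-\eta}^{\eta}\cL(t)\,dt
=\frac1{2\eta}\int_{-\eta}^{\eta}t\,\cL'(t)\,dt>0 .
\end{equation}

\begin{lemma}\label{lem:const}
One has $\Phi(\beta,\delta)=-2\sqrt{\eta b}$, $\tilde a=\sqrt{\eta/b}$ and
$\tilde h_0=2\eta$.
\end{lemma}

\begin{proof}
Choosing $(h_0,h_1)=(2\eta,-\eta)$ in \eqref{eq:phi} gives
$\varphi(a)\le-ab-\eta/a\le-2\sqrt{\eta b}$. The second inequality is strict unless
$a=\sqrt{\eta/b}$. For this value of $a$, \eqref{eq:b} and the oddness of $\cL'$
give $\nabla\cL_\Lambda(2\eta,-\eta)=(b/(2\eta),0)=(1/(2a^2),0)$. Hence
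$(2\eta,-\eta)$ is the minimizer, and both inequalities are equalities.
\end{proof}

From now on $\theta:=2\eta/n$. For $1\le i\le n$, let
\[
\xi_i:=S_i-S_{i-1},\qquad z_i:=\frac{n+1}2-i,\qquad t_i:=\theta z_i,
\qquad\text{and put}\qquad Y:=\sum_{i=1}^nz_i\xi_i .
\]
Then $A(S)=Y+\frac{n+1}2S_n$, so that $Y=A(S)$ when $S_n=0$. We tilt the laws of
the two envelopes by setting
\[
\frac{d\bQ}{d\bP}(S):=e^{\theta Y-\sum_i\cL(t_i)},\qquad
\frac{d\mu}{d\bP}(I):=\frac{e^{\delta\cN(I)-\theta A(I)}\,\ind_{\{I\in B_N\}}}{W_N(\theta)} .
\]
Under $\bQ$ the $\xi_i$ are independent, with laws $p(k)e^{t_ik-\cL(t_i)}$. Since
$Y-A(I)=M$ on the event \eqref{eq:constraints}, we get the exact formula
\begin{equation}\label{eq:factor}
\begin{gathered}
D_{N,L}=e^{-\theta M+\sum_i\cL(t_i)}\;W_N(\theta)\;P_{n,L},\\
P_{n,L}:=\bQ\otimes\mu\,\big(S_n=0,\ Y=M+A(I),\ S\succ I\big).
\end{gathered}
\end{equation}
The $t_i$ are the midpoints of $n$ equal subintervals of $[-\eta,\eta]$. By
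\eqref{eq:b}, $\sum_i\cL(t_i)=n(\cL(\eta)-b)+O(1)$ and
\begin{equation}\label{eq:means}
\bE_\bQ[S_n]=0,\qquad
\bE_\bQ[Y]=\frac1\theta\sum_it_i\,\cL'(t_i)=\frac{b\,n^2}{2\eta}+O(n).
\end{equation}
Moreover $\theta M=\eta L/n+O(1)$. With $n_L:=\tilde a\sqrt L$,
Lemma~\ref{lem:const} gives
\[
\frac{\eta L}n+bn=-\Phi(\beta,\delta)\sqrt L+\frac{b\,(n-n_L)^2}n .
\]
Inserting \eqref{eq:eta} and \eqref{eq:factor} in \eqref{eq:rep}, we conclude that
\begin{equation}\label{eq:master}
\ZL\asymp e^{\beta L+\Phi(\beta,\delta)\sqrt L}\sum_{n=2}^{L/2+1}
e^{-b(n-n_L)^2/n}\;e^{-hN}W_N(\theta)\;P_{n,L}.
\end{equation}

\subsection{Step 4: fitting the envelopes together}
We need the following local estimates, proved in Section~\ref{sec:llt}.

\begin{lemma}\label{lem:llt}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $J\subset\{1,\dots,n\}$ consists of $m\ge1$ consecutive integers, then for
all $x,y$,
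\[
\bQ\Big(\sum_{i\in J}\xi_i=x,\ \sum_{i\in J}z_i\xi_i=y\Big)\le\frac C{m^2}.
\]
\item For every $R>0$ there is $c_R>0$ such that $\bQ(S_n=0,\,Y=y)\ge c_R\,n^{-2}$
for all large $n$ and all $y\in\Z$ with $|y-\bE_\bQ[Y]|\le R\,n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:fit}
For all $n$ and $L$ one has $P_{n,L}\le Cn^{-2}$. If $L$ is large and
$|n-n_L|\le L^{1/4}$, then $P_{n,L}\ge c\,v_\theta(0)^{C}\,n^{-2}$.
\end{proposition}

\begin{proof}
For the upper bound, condition on $I$ and apply Lemma~\ref{lem:llt}(a). For the
lower bound, write $\lambda=\lambda_\theta$ and $v=v_\theta(0)\le1$. In all regimes,
Proposition~\ref{prop:eigen} gives
\begin{equation}\label{eq:crude}
0\le h-\log\lambda\le Cn^{-2/3}\qquad\text{and}\qquad v\ge c/n .
\end{equation}

\smallskip\noindent\emph{Lifting the upper envelope.}
Let $0\le K\le\sqrt n$ be an integer, to be chosen at the end. Adding $K$ to
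$S_1,\dots,S_N$ is an injective map. It changes only $\xi_1$ and $\xi_n$, each by
$K$ in absolute value, and it increases $Y$ by $KN$. It therefore multiplies the
$\bQ$-probability of a path by at least $r^{2K}=e^{-\beta K}$. With
$\cE:=\{S_n=0,\ Y=M-KN+A(I)\}$, a union bound gives
\begin{equation}\label{eq:lift}
e^{\beta K}P_{n,L}\ \ge\ \bQ\otimes\mu(\cE)
-\sum_{k=1}^N\sum_{j\in\{k-1,k\}}\bQ\otimes\mu\big(\cE,\ S_k+K\le I_j\big).
\end{equation}

\smallskip\noindent\emph{The main term.}
By \eqref{eq:spec}, \eqref{eq:crude} and $W_N(0)\le e^{hN}$,
\[
\mu\big(A(I)>n^{3/2}\big)\le e^{-\theta n^{3/2}}\,\frac{W_N(0)}{W_N(\theta)}
\le e^{-2\eta\sqrt n+O(n^{1/3})}\longrightarrow0 .
\]
By \eqref{eq:means}, $M-\bE_\bQ[Y]=\frac b{2\eta}(n_L^2-n^2)+O(n)=O(n^{3/2})$. Also
$KN\le n^{3/2}$. Lemma~\ref{lem:llt}(b) thus applies to every $I$ with
$A(I)\le n^{3/2}$, and $\bQ\otimes\mu(\cE)\ge c_1n^{-2}$ with $c_1>0$ independent
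of $K$.

\smallskip\noindent\emph{The crossing terms.}
On $\{S_n=0\}$ we have $Y=A(S)$. The time reversal
$(S_k,I_j)\mapsto(S_{n-k},I_{N-j})$ therefore preserves $\cE$ and the restriction of
$\bQ\otimes\mu$ to $\cE$. Up to a factor $2$, we may keep only the terms $k\le n/2$
in \eqref{eq:lift}. For such $k$, condition on $I$ and $\xi_1,\dots,\xi_k$, and
apply Lemma~\ref{lem:llt}(a) to the remaining increments. With Markov's inequality
we get, for $0<\gamma\le\eta/2$,
\begin{equation}\label{eq:cross}
\bQ\otimes\mu\big(\cE,\ S_k+K\le I_j\big)\le
\frac C{n^2}\,e^{-\gamma K}\,\bE_\bQ[e^{-\gamma S_k}]\;\bE_\mu[e^{\gamma I_j}].
\end{equation}
Put $\zeta:=\frac12\cL'(\eta/2)>0$ and $C_0:=\frac12\max_{[-\eta,\eta]}\cL''$. We
have $t_i\ge0$ for $i\le k$, and $t_i\ge\eta/2$ for $i\le(k+1)/2$. Hence
$\sum_{i\le k}\cL'(t_i)\ge\zeta k$, and by Taylor's formula
\[
\log\bE_\bQ[e^{-\gamma S_k}]=\sum_{i\le k}\big(\cL(t_i-\gamma)-\cL(t_i)\big)
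\le(-\zeta\gamma+C_0\gamma^2)\,k .
\]
Next take $\tau:=\max(\tau_\delta,2\gamma)$, so that $\cL(\tau)\le h+4C_0\gamma^2$.
By \eqref{eq:spec} and \eqref{eq:tail},
\[
\mu(I_j=x)=\frac{T_\theta^j(0,x)\,T_\theta^{N-j}(x,0)}{W_N(\theta)}
\le v^{-2}\,e^{j(\cL(\tau)-\log\lambda)-2\gamma x}.
\]
Multiplying by $e^{\gamma x}$, summing over $x\ge0$ and using $j\le k$, we obtain
\[
\bE_\bQ[e^{-\gamma S_k}]\;\bE_\mu[e^{\gamma I_j}]\le
\frac{v^{-2}}{1-e^{-\gamma}}\,
e^{k(-\zeta\gamma+5C_0\gamma^2+h-\log\lambda)} .
\]
Fix $\gamma$ so small that $5C_0\gamma\le\zeta/2$. By \eqref{eq:crude}, the last
exponent is at most $-\zeta\gamma k/4$ for $n$ large. The bounds \eqref{eq:cross}
are then summable in $k$, and \eqref{eq:lift} becomes
\[
P_{n,L}\ge e^{-\beta K}\,n^{-2}\,\big(c_1-C_1v^{-2}e^{-\gamma K}\big),
\]
with $C_1$ independent of $K$. Let $K\ge0$ be the least integer for which the
bracket is at least $c_1/2$. Then $K\le C+(2/\gamma)\log(1/v)$, which is indeed at
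most $\sqrt n$ by \eqref{eq:crude}, and $e^{-\beta K}\ge c\,v^{2\beta/\gamma}$.
\end{proof}

\subsection{Step 5: summing over the horizontal extension}
Let $\rho_n:=(e^{-h}\lambda_\theta)^{N}\le1$, where as before $N=n-1$ and
$\theta=2\eta/n$. We insert \eqref{eq:spec} and Proposition~\ref{prop:fit} in
\eqref{eq:master}.

For the lower bound we keep the terms with $|n-n_L|\le L^{1/4}$. There are of order
$L^{1/4}$ of them, and each has $n^{-2}e^{-b(n-n_L)^2/n}\asymp L^{-1}$. For the
upper bound, let $\mathcal W_L:=\{n:|n-n_L|\le L^{2/5}\}$. Outside $\mathcal W_L$ we
have $(n-n_L)^2/n\ge cL^{3/10}$, so these terms contribute at most
$Ce^{-cL^{3/10}}$. Inside $\mathcal W_L$ we have $n/n_L\to1$ uniformly, so the
Gaussian sum $\sum_{n\in\mathcal W_L}n^{-2}e^{-b(n-n_L)^2/n}$ is at most
$CL^{-3/4}$. Thus, for $L$ large,
\begin{equation}\label{eq:final}
\frac c{L^{3/4}}\min_{n\in\mathcal W_L}v_\theta(0)^C\rho_n
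\ \le\ \frac{\ZL}{e^{\beta L+\Phi(\beta,\delta)\sqrt L}}\ \le\
\frac C{L^{3/4}}\max_{n\in\mathcal W_L}\rho_n+Ce^{-cL^{3/10}}.
\end{equation}

If $\delta>\dc(\beta)$, Proposition~\ref{prop:eigen}(a) gives $v_\theta(0)\ge c$ and
$c\le\rho_n\le1$ on $\mathcal W_L$. This proves (i).

If $\delta\le\dc(\beta)$, then $h=0$, so $\eta$, $\tilde a$ and $\Phi$ take the same
values as at $\delta=0$. The bound $\rho_n\le1$ proves (ii). Finally,
Proposition~\ref{prop:eigen}(b) gives, uniformly on $\mathcal W_L$,
$v_\theta(0)\ge cL^{-1/2}$ and
\[
\log\rho_n=-(\alpha_\delta+o(1))\,\big(s\,(2\eta)^2\,\tilde a\big)^{1/3}L^{1/6}.
\]
Since $s=\sigma_\beta^2/2$, $2\eta=\tilde h_0$ and $3/10>1/6$, (iii) follows from
\eqref{eq:final}. \qed

\subsection{Proof of Corollary \ref{cor}}
Fix $\delta'\in(\delta,\dc(\beta))$ and $\varepsilon>0$. By Markov's inequality, the
probability that $\cN(\ell)\ge\varepsilon L^{1/6}$ is at most
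$e^{-(\delta'-\delta)\varepsilon L^{1/6}}\,Z^{\,\circ,+}_{L,\beta,\delta'}/\ZL$. The
ratio of partition functions is $e^{o(L^{1/6})}$ by Theorem~\ref{th:main}(iii). \qed

\section{Proofs of technical results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:eigen}}\label{sec:eigen}
Recall that $\log\lambda_\theta\le\cL(\tau_\delta)$.

\subsubsection*{Case $\delta>\dc(\beta)$}
The function $f:=f_{\tau_\delta}$ decays exponentially, and by \eqref{eq:super} it is
an eigenvector of $T_0$ with eigenvalue $e^{\cL(\tau_\delta)}>1$. Since
$T_\theta(x,y)\ge T_0(x,y)(1-\theta\frac{x+y}2)$,
\[
\lambda_\theta\ge\frac{\langle f,T_\theta f\rangle}{\|f\|^2}
\ge e^{\cL(\tau_\delta)}\Big(1-\theta\,\frac{\sum_xxf(x)^2}{\|f\|^2}\Big).
\]
This proves the first claim. As $\hat p\le1$, we also have
\[
\lambda_\theta=\langle v_\theta,T_\theta v_\theta\rangle
\le\sum_xw(x)v_\theta(x)^2\le1+e^\delta v_\theta(0)^2 .
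\]
The left-hand side tends to $e^{\cL(\tau_\delta)}>1$, whence $v_\theta(0)\ge c$.

\subsubsection*{Case $\delta\le\dc(\beta)$}
We use the following standard facts \cite[Section~10.4]{AbSt}. The solutions of
$\psi''(t)=t\psi(t)$ that are bounded as $t\to+\infty$ are the multiples of $\Ai$.
The function $\Ai$ is positive on $(\ra_1,\infty)$ and has a simple zero at $\ra_1$.
The only zero of $\Ai'$ in $[\ra_1,\infty)$ is $\ra_1'$.

Here $\lambda_\theta\le1$. Define $\kappa>0$ and $E=E_\theta\ge0$ by
\[
\theta=s\kappa^3,\qquad\lambda_\theta=e^{-s\kappa^2E}.
\]
The first claim is that $E\to\alpha_\delta$.

\smallskip\noindent\emph{The numbers $E$ are bounded.}
Let $m:=\lceil1/\kappa\rceil$ and $g(x):=\max(0,m-|x-m|)$, so that
$\|g\|^2\ge2m^3/3$. Since $\hat p(\omega)\ge1-2s(1-\cos\omega)$,
\[
\langle g,p*g\rangle\ge\|g\|^2-s\,\|g(\cdot+1)-g\|^2=\|g\|^2-2sm .
\]
Testing $T_\theta$ on $g/\sqrt w$ gives
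$\lambda_\theta\ge e^{-2\theta m}(1-3s/m^2)\ge1-C\kappa^2$ for $\theta$ small. Hence
$E\le C$.

\smallskip\noindent\emph{The recursion.}
Extend $\sqrt w\,v_\theta$ by zero to $\Z$, and let $u\in\ell^2(\Z)$ be the multiple
of $p*(\sqrt w\,v_\theta)$ whose maximum over $\N_0$ is $1$. The eigenvalue equation
says that $v_\theta$ is proportional to $\sqrt w\,u$ on $\N_0$. Thus
$\lambda_\theta u=p*(wu\ind_{\N_0})$, and in particular $u(-1)=ru(0)$. Applying
$1-s\Delta$ and using \eqref{eq:green}, we get $s\Delta u=(1-w/\lambda_\theta)u$ on
$\N_0$. Since $1+s(1-r)=1/(1-r)=e^{\dc(\beta)}$, this reads
\begin{align}
s\,\Delta u(x)&=\big(1-e^{-s\kappa^2(\kappa x-E)}\big)\,u(x)
\qquad\text{for }x\ge1,\label{eq:bulk}\\
s\,\big(u(1)-u(0)\big)&=\big(e^{\dc(\beta)}-e^\delta/\lambda_\theta\big)\,u(0).
\label{eq:bdry}
\end{align}
At a maximum point $x\ge1$ we have $\Delta u(x)\le0$. By \eqref{eq:bulk}, the maximum
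of $u$ over $\N_0$ is therefore attained at a point with $\kappa x\le E$.

\smallskip\noindent\emph{Passage to the limit.}
Define $U$ and $V$ on $[0,\infty)$ by linear interpolation of
\[
U(\kappa x):=u(x),\qquad V(\kappa x):=\frac{u(x+1)-u(x)}\kappa\qquad(x\in\N_0).
\]
By \eqref{eq:bulk}, uniformly for $x\ge1$ with $\kappa x$ bounded,
\[
\frac{V(\kappa x)-V(\kappa x-\kappa)}\kappa=\big(\kappa x-E+o(1)\big)\,U(\kappa x).
\]
Since $0\le U\le1$, the functions $V$ are Lipschitz on each compact interval,
uniformly in small $\theta$. They are also locally uniformly bounded, because
$0\le U\le1$ forces $|V|\le2$ somewhere in $[0,1]$. By the Arzel\`a--Ascoli theorem,
every sequence $\theta\downarrow0$ has a subsequence along which $E\to E_*$ and
$(U,V)\to(\psi,\psi')$ locally uniformly on $[0,\infty)$, where
\[
\psi''(t)=(t-E_*)\,\psi(t),\qquad 0\le\psi\le1,\qquad\max_{[0,E_*]}\psi=1 .
\]
Hence $\psi$ is a positive multiple of $\Ai(\cdot-E_*)$, and $\psi\ge0$ forces
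$-E_*\ge\ra_1$. Now divide \eqref{eq:bdry} by $\kappa$; its left-hand side then
converges to $s\psi'(0)$.
\begin{itemize}
\item If $\delta<\dc(\beta)$, then
$u(0)/\kappa\to s\psi'(0)/(e^{\dc(\beta)}-e^\delta)$. In particular $\psi(0)=0$, so
$E_*=|\ra_1|$ and $\psi'(0)>0$.
\item If $\delta=\dc(\beta)$, the bracket on the right of \eqref{eq:bdry} is
$O(\kappa^2)$. Thus $\psi'(0)=0$, so $E_*=|\ra_1'|$ and $u(0)\to\psi(0)>0$.
\end{itemize}
In both cases $E_*=\alpha_\delta$, and $u(0)/\kappa$ has a positive (possibly
infinite) limit. As the initial sequence was arbitrary, $E\to\alpha_\delta$ and
$u(0)\ge c\kappa$ for $\theta$ small. Finally, $u\le1$ on $\N_0$ and
$\sum_xw(x)\le C/\theta$, so
\[
v_\theta(0)^2=\frac{w(0)\,u(0)^2}{\sum_{x\ge0}w(x)\,u(x)^2}
\ge c\,\kappa^2\theta\ge c\,\theta^2 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:llt}}\label{sec:llt}
We may assume $m\ge2$. Subtracting a constant from the weights $(z_i)_{i\in J}$ only
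changes the value of $y$. We may therefore take these weights to be
$-\frac{m-1}2,\dots,\frac{m-1}2$ in some order, as they already are when $m=n$. Let
$\chi(\omega,\nu)$ be the characteristic function of the pair of sums. Given the first
sum, the second lies in a fixed translate of $\Z$. Hence each attainable value $(x,y)$
has probability
\begin{equation}\label{eq:inv}
\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{-\ii(\omega x+\nu y)}\,\chi(\omega,\nu)\,d\omega\,d\nu .
\end{equation}
Since $|t_i|\le\eta$, each $\xi_i$ takes each of the values $0$ and $1$ with
probability at least $c$. Thus
$|\bE_\bQ[e^{\ii\omega\xi_i}]|\le e^{-c(1-\cos\omega)}$, and
\[
|\chi(\omega,\nu)|\le e^{-cm(1-d\cos\omega)},\qquad
d:=\frac1m\sum_{i\in J}\cos(z_i\nu)=\frac{\sin(m\nu/2)}{m\sin(\nu/2)} .
\]
If $m|\nu|\ge2\pi$, then $|d|\le\pi/(m|\nu|)\le1/2$. Otherwise $0\le d\le1$ and all
$|z_i\nu|\le\pi$, so that $1-d\ge c\,m^2\nu^2$ and
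\[
1-d\cos\omega=(1-d)+d\,(1-\cos\omega)\ge\max\Big(1-d,\ \frac{1-\cos\omega}2\Big)
\ge c\,(\omega^2+m^2\nu^2).
\]
On $[-\pi,\pi]^2$ we therefore have
\begin{equation}\label{eq:chi}
|\chi(\omega,\nu)|\le
\begin{cases}e^{-cm}&\text{if }m|\nu|\ge2\pi,\\
e^{-c(m\omega^2+m^3\nu^2)}&\text{if }m|\nu|<2\pi.\end{cases}
\end{equation}
Integrating this bound in \eqref{eq:inv} proves (a).

For (b), take $m=n$. The third absolute moments of the $\xi_i$ are uniformly bounded.
By Taylor's formula and \eqref{eq:means}, the characteristic function of
$\big(S_n/\sqrt n,\ (Y-\bE_\bQ[Y])/n^{3/2}\big)$ converges pointwise to
$e^{-(\sigma_1^2\omega^2+\sigma_2^2\nu^2)/2}$, where
\[
\sigma_1^2:=\int_{-1/2}^{1/2}\cL''(2\eta x)\,dx>0,\qquad
\sigma_2^2:=\int_{-1/2}^{1/2}x^2\cL''(2\eta x)\,dx>0 .
\]
There is no cross term because $\cL''$ is even. Multiply \eqref{eq:inv} by $n^2$ and
change variables to $(\sqrt n\,\omega,\,n^{3/2}\nu)$. By \eqref{eq:chi}, the region
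$n|\nu|\ge2\pi$ contributes $O(n^2e^{-cn})$, and dominated convergence applies on the
rest. Therefore
\[
\sup_{y\in\Z}\bigg|\,n^2\,\bQ(S_n=0,\,Y=y)
-\frac1{2\pi\sigma_1\sigma_2}\exp\Big(-\frac{(y-\bE_\bQ[Y])^2}{2\sigma_2^2\,n^3}\Big)\bigg|
\longrightarrow0,
\]
which implies (b). \qed

\end{document}
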